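# Sharp convergence rates for the infinity heat equation in arbitrary bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u\ge0$ solve $u_t=\Delta_\infty u$ in a bounded domain with zero boundary values. It is known that $t^{1/2}u$ converges to a profile $f$. We prove that in every bounded domain the interior error has exact order $1/t$. The uniform error behaves differently, and we bound it above and below in terms of the quasihyperbolic metric. This characterizes the domains in which a power rate holds, and shows that convergence can be arbitrarily slow even under the uniform exterior sphere condition. We also find the second term in the expansion of $\|u(t)\|_\infty$ in every domain, and of $u$ itself in a class of convex domains.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^N$ is bounded, open and connected. The datum $u_0$ belongs to $C_0(\overline\Omega)$, the continuous functions vanishing on $\partial\Omega$, and $u_0\ge 0$, $u_0\not\equiv0$. We study the viscosity solution of
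$$
u_t=\Delta_\infty u:=\langle D^2u\nabla u,\nabla u\rangle\ \text{ in }(0,\infty)\times\Omega,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0. \tag{1.1}
$$

### Previous results

Akagi, Juutinen and Kajikiya [AJK] proved that $\|u(t)\|_\infty\asymp t^{-1/2}$. Under the uniform exterior sphere condition, Laurençot and Stinner [LS, Theorem 1.2] proved that
$$E(t):=\|f-t^{1/2}u(t)\|_{L^\infty(\Omega)}\to0,$$
where $f\in C_0(\overline\Omega)$ is the unique positive solution of
$$-\Delta_\infty f=f/2. \tag{1.2}$$
Portilheiro and Vázquez [PV, Theorems 1.1 and 1.3 and the subsequent remarks] removed the condition on the boundary. In every bounded domain, (1.1) has a unique continuous solution, and $t^{1/2}u$ converges to a positive solution of (1.2). Neither paper gives a rate.

For equations in divergence form on smooth domains, the rate $1/t$ is due to Aronson and Peletier [AP] for the porous medium equation, and to Stan and Vázquez [SV] for doubly nonlinear equations, which include (1.1) when $N=1$. Finer expansions for the porous medium equation are in [JRX]. For such equations it is also known that the support moves logarithmically slowly in a tube [V] and may never reach the tip of a cone (see [Av]). I know of no previous rate for (1.1) beyond the one-dimensional and radial cases.

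### New results

Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $R=\max_\Omega d$, and fix $z\in\Omega$ with $d(z)=R$. Put
$$\kappa=\int_0^1(1-r^2)^{-1/4}dr\in(1,\tfrac43),\qquad M=(R/\kappa)^2 .$$
Constants $C$ may depend on $\Omega$ and $u_0$. Constants $C_0$ are absolute.

**Theorem 1 (exact interior rate).** *For every $\Omega$, every $u_0$ and every compact $D\subset\Omega$, there are $0<a<A$ such that*
$$(t+A)^{-1/2}f\le u(t)\le (t+a)^{-1/2}f\quad\text{on }D\text{ for all large }t .$$
*In particular, $f-t^{1/2}u(t)\asymp 1/t$ uniformly on $D$. If $\partial\Omega$ is $C^{1,1}$, then also $0\le 1-t^{1/2}u/f\le C/t$ in all of $\Omega$.*

Let $k(x)=\inf_\gamma\int_\gamma |dy|/d(y)$, the infimum being over curves in $\Omega$ from $z$ to $x$. This is the quasihyperbolic distance. Set
$$K(r)=\max\{k(x):x\in\Omega,\ d(x)\ge r\},\qquad T(\varepsilon)=\inf\{t\ge1:E(t)\le\varepsilon\}.$$
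The function $E$ is nonincreasing, so $T(\varepsilon)$ is the time needed to reach accuracy $\varepsilon$.

**Theorem 2 (uniform rate).** *For every $\Omega$ and all small $\varepsilon>0$,*
$$\frac1{C_0}K(2\sqrt\varepsilon)-C\ \le\ \log T(\varepsilon)\ \le\ C_0K\Big(\frac{\sqrt\varepsilon}{C_0}\Big)+C .$$
*The upper bound holds for every $u_0$, and the lower bound for every $u_0$ compactly supported in $\Omega$.*

The lower bound needs some restriction on the data, since $u_0=f$ gives $E(t)\asymp1/t$ in every domain.

**Corollary 3.** *For compactly supported $u_0$ the following hold.*

1. *$E(t)=O(t^{-\gamma})$ for some $\gamma>0$ if and only if $k\le C\log(R/d)+C$ in $\Omega$.*
2. *If $\Omega$ is a triangle with an angle $\vartheta$, then $E(t)\ge t^{-C_0\vartheta}/C$ for large $t$. Thus the uniform rate $1/t$ fails in thin triangles.*
3. *If $N\ge2$, $p>1$ and $\Omega=\{(x_1,x'):0<x_1<1,\ |x'|<x_1^p\}$, then $E(t)\asymp(\log t)^{-2p/(p-1)}$.*
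4. *Let $N\ge2$ and $0<\omega(t)\to0$. There is a domain satisfying the uniform exterior sphere condition in which $\limsup_{t\to\infty}E(t)/\omega(t)=\infty$ for all such $u_0$.*

The condition in part 1 is the quasihyperbolic boundary condition of Gehring and Martio [GM]. It holds in all Lipschitz and John domains.

**Theorem 4 (second term).**

(a) *For every $\Omega$ and $u_0$ there is $\tau_*\in(0,\infty)$ such that $\|u(t)\|_\infty=M\,(t+\tau_*+o(1))^{-1/2}$.*

(b) *Suppose that $\Omega$ is convex and that $z$ is an interior point of the convex hull of $\partial\Omega\cap\partial B(z,R)$. Then, locally uniformly in $\Omega$,*
$$u(t)=t^{-1/2}f-\tfrac12\tau_*\,t^{-3/2}f+o(t^{-3/2}).$$

Part (b) covers balls, cubes and all simplices, including the thin triangles of Corollary 3. It does not cover noncircular ellipses.

**Method.** The classical proof of the rate $1/t$ in [AP] starts from an inequality $u(t_0)\ge cf$ in $\Omega$. By Corollary 3, this inequality can fail for all $t_0$ and $c>0$. We therefore replace $f$ by exact sub- and supersolutions that coincide with $f$ on a given compact set and satisfy $|\nabla g|^4+g^2\ge m^2>0$. The construction adapts the patching of infinity harmonic functions by Crandall, Gunnarsson and Wang [CGW]. The quantity $|\nabla g|^4+g^2$ is the analogue of the $P$-function used in [CF].

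## 2. Preliminaries

We use the comparison principle for $u_t=\Delta_\infty u$ on cylinders over bounded open sets [CIL, Theorem 8.2]. For $b\ge0$, the function
$$v_b(s,x)=(t+b)^{1/2}u(t,x),\qquad s=\log(t+b),$$
solves
$$w_s=\Delta_\infty w+w/2. \tag{2.1}$$
By this change of variables, comparison holds for (2.1) as well. In particular, if $g\in C_0(\overline\Omega)$ is a subsolution of (1.2), an inequality $u(t)\ge(t+b)^{-1/2}g$ in $\Omega$ persists for all later times. The reverse inequality persists for supersolutions.

Write $v=v_0$. Comparing $u$ with the solution $\lambda^{1/2}u(\lambda t,x)$, $\lambda\ge1$, shows that $v$ is nondecreasing in $s$, as in [BC, LS]. Also $v\le e^{s/2}\|u_0\|_\infty$.

The first lemma is a variant of [LS, Lemma 2.1].

**Lemma 2.1.** *Let $G$ be bounded and open, and let $w,W\in C(G)$ be a subsolution and a supersolution of (1.2). If $W>0$ and $\limsup_{x\to\partial G}(w-W)\le0$, then $w\le W$.*

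*Proof.* Given $\eta>0$, choose an open $G'\Subset G$ with $w\le W+\eta$ outside $G'$. For small $\delta>0$, comparison in $G'$ gives $(t+1)^{-1/2}w-\eta\le(t+\delta)^{-1/2}W$. Hence $(t+1)^{-1/2}w-\eta\le t^{-1/2}W$ in $G$. Let $\eta\to0$, multiply by $t^{1/2}$, and let $t\to\infty$. ∎

For $m>0$ put
$$H_m(y)=\int_0^y(m^2-r^2)^{-1/4}dr,\qquad R_m=H_m(m)=\kappa\sqrt m,\qquad \Phi_m=H_m^{-1}:[0,R_m]\to[0,m].$$
Then $R_M=R$. The function $\Phi_m$ is increasing and concave, with $\Phi_m'^4+\Phi_m^2=m^2$ and $\Phi_m'^2\Phi_m''=-\Phi_m/2$. Moreover,
$$\frac{m}{R_m}\,y\le\Phi_m(y)\le\sqrt m\,y,\qquad m-\Phi_m(R_m-r)\asymp m^{1/3}r^{4/3}. \tag{2.2}$$

**Lemma 2.2.** *If $m\ge\|v(s)\|_\infty$, then $H_m(v(s,\cdot))$ is 1-Lipschitz on $\overline\Omega$.*

*Proof.* By continuity we may assume $m>\|v(s)\|_\infty$. Let $y\in\overline\Omega$ and $H_m(v(s,y))<c<R_m$. The function $W=\Phi_m(c+|\cdot-y|)\ge\Phi_m(c)>0$ solves (1.2) in $G=\{x\in\Omega:0<|x-y|<R_m-c\}$.

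By monotonicity, $v\le W$ on $(-\infty,s]\times\partial G$. Also $v\le W$ in $G$ at very negative times. So $v(s)\le W$ in $G$. It follows that $H_m(v(s,x))\le c+|x-y|$ for all $x\in\overline\Omega$. ∎

In particular $H_m(v(s))\le d$. Taking $m=\|v(s)\|_\infty$ gives $\|v(s)\|_\infty\le M$, and taking $m=M$ then gives $v\le\Phi_M(d)$. Thus in every domain the limit $f$ of [PV] lies in $C_0(\overline\Omega)$, and $v(s)\uparrow f$ uniformly.

Write $P[\varphi]=|\nabla\varphi|^4+\varphi^2$. If $\varphi=\Phi_m(\psi)$ with $\psi\in C^2$ and $0<\psi<R_m$, then
$$P[\varphi]-m^2=\Phi_m'^4\,(|\nabla\psi|^4-1),\qquad \Delta_\infty\varphi+\frac\varphi2=\Phi_m'^3\,\Delta_\infty\psi-\frac{\Phi_m}2(|\nabla\psi|^4-1). \tag{2.3}$$

We say that $h$ *ascends* at $x$ if there are $x_n\to x$, $x_n\ne x$, with $h(x_n)\ge h(x)+|x_n-x|$. It *descends* at $x$ if $-h$ ascends there.

**Lemma 2.3.** *Let $h$ be continuous, with $0<h(x)<R_m$. Suppose $h$ ascends at $x$ and $\varphi\in C^2$ touches $\Phi_m(h)$ from above at $x$. Then $P[\varphi](x)\ge m^2$. If equality holds, then $-\Delta_\infty\varphi\le\varphi/2$ at $x$. Equality does hold if $h$ is 1-Lipschitz near $x$.*

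*The same is true with "descends", "from below" and $-\Delta_\infty\varphi\ge\varphi/2$.*

*Proof.* The function $\psi=H_m(\varphi)$ touches $h$ from above. Writing $x_n=x+r_ne_n$ with $|e_n|=1$, we get
$$1\le\nabla\psi(x)\cdot e_n+\tfrac12r_n\langle D^2\psi(x)e_n,e_n\rangle+o(r_n).$$
So $|\nabla\psi(x)|\ge1$. In the case of equality, $e_n\to\nabla\psi(x)$ and $\Delta_\infty\psi(x)\ge0$. If $h$ is 1-Lipschitz, then $|\nabla\psi(x)|\le1$. Now use (2.3). The other case is symmetric. ∎

**Definition.** Let $0\le g\in C_0(\overline\Omega)$.

- $g$ is a *lower $m$-profile* if every $\varphi\in C^2$ touching $g$ from above at a point where $g>0$ satisfies $-\Delta_\infty\varphi\le\varphi/2$ and $P[\varphi]\ge m^2$ there.
- $g$ is an *upper $m$-profile* if $g>0$ in $\Omega$ and every $\varphi\in C^2$ touching $g$ from below in $\Omega$ satisfies $-\Delta_\infty\varphi\ge\varphi/2$ and $P[\varphi]\ge m^2$ there.

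At a zero of $g$, a test function from above has zero gradient. Hence lower profiles are subsolutions in all of $\Omega$. By Lemma 2.1, lower profiles lie below $f$ and upper profiles lie above $f$.

Lemma 2.3 gives two examples. First, for $x\in\Omega$ and $R_m=d(x)$, the function
$$\beta_x=\Phi_m\big((R_m-|\cdot-x|)_+\big)$$
is a lower $m$-profile; at its centre the gradient is zero and the value is $m$. Second, $\Phi_M(d)$ is an upper $M$-profile; where $d=R$ it has no test function from below, by (2.2). Therefore
$$(d/\kappa)^2\le f\le\Phi_M(d)\le\sqrt M\,d,\qquad \max f=f(z)=M. \tag{2.4}$$

## 3. Patching the limit profile

**Proposition 3.1.** *Let $0<m<M$, $U=\{x\in\Omega:f<m\}$ and $h=H_m(\min(f,m))$. Let $V=V_m$ be the open set of points of $U$ near which $h$ is Lipschitz with a constant less than 1.*

*There are a lower $m$-profile $f_m^-$ and an upper $m$-profile $f^+_m$ such that $f_m^\pm=f$ outside $V$ and $f_m^\pm<m$ in $U$. Moreover,*
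$$\min(f_m^-,m)\le\Phi_m\big((R_m-\operatorname{dist}(\cdot,\{f\ge m\}))_+\big),\qquad f_m^+\ge\Phi_m(\min(d,R_m)). \tag{3.1}$$

*Proof.* For $x\in V$ define
$$h^-(x)=\sup\,(h(y)-\ell),\qquad h^+(x)=\inf\,(h(y)+\ell).$$
The supremum and infimum are over polygonal paths, of length $\ell$, that go from $x$ to a point $y\in\partial V$ and lie in $V$ except for the endpoint. Put $h^\pm=h$ on $\overline\Omega\setminus V$.

*Step 1: properties in $V$.* In $V$ we have $h^-\le h\le h^+$ and $h^+-h^-\le2\operatorname{dist}(\cdot,\partial V)$. Both functions are 1-Lipschitz along paths in $V$. Hence $h^\pm\in C(\overline\Omega)$.

If $\overline B(x,r)\subset V$, every admissible path from $x$ crosses $\partial B(x,r)$. So $\max_{\partial B(x,r)}h^-\ge h^-(x)+r$, and $h^-$ ascends at $x$. Similarly, $h^+$ descends at $x$.

*Step 2: $h^-$ ascends and $h^+$ descends also at each $x\in U\setminus V$.* Fix $\overline B(x,2r_0)\subset U$, and let $\tilde h$ be $h$ or $-h$. By (2.3) there is $A>0$ with the following property. If $\psi$ touches $\tilde h$ from above in this ball and $|\nabla\psi|\le1$ at the contact point, then at that point
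$$\Delta_\infty\psi\ge-A(1-|\nabla\psi|).$$

Define $\chi$ by $\chi(0)=0$ and $\chi'(\rho)=1-\eta e^{5A\rho}$, where $\eta>0$ is so small that $\chi'\ge\frac12$ on $[0,r_0]$. Then $\chi'^2\chi''<-A(1-\chi')$. So for $p\in B(x,r_0)$, the function $\tilde h-\chi(|\cdot-p|)$ has no local maximum in $B(p,r_0)\setminus\{p\}$.

Let $0<r<r_0$, and suppose that $\max_{\partial B(x,r)}\tilde h<\tilde h(x)+r$. For some small $\eta$ and all $p$ near $x$, we then have $\max_{\partial B(p,r)}\tilde h\le\tilde h(p)+\chi(r)$. Consequently
$$\tilde h(q)\le\tilde h(p)+\chi(|q-p|)\le \tilde h(p)+(1-\eta)|q-p|\qquad\text{for }q\in B(p,r).$$
This means $x\in V$, a contradiction.

Hence $\tilde h-|\cdot-x|$ attains its maximum over $\overline B(x,r)$ at some $y\neq x$. This point is not in $V$, since otherwise moving it towards $x$ would increase the value. Thus $h^\pm(y)=h(y)$ and $\tilde h(y)\ge\tilde h(x)+|y-x|$. Since $r$ is arbitrary, the claim follows.

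*Step 3: $h^+<R_m$ in $V$.* Suppose $h^+(x)\ge R_m$ for some $x\in V$. Let $G$ be the component of $V$ containing $x$, and let $\rho$ be the path distance from $x$ in $G$. The function $-\rho$ is locally 1-Lipschitz and ascends in $G\setminus\{x\}$. As for $\beta_x$, it follows that $w=\Phi_m((R_m-\rho)_+)$ is a subsolution of (1.2) in $G$.

Since $R_m-\rho\le h^+$, we have $w-f\le\sqrt m\,(h^+-h)$, which tends to $0$ at $\partial G$. Lemma 2.1 gives $m=w(x)\le f(x)$, a contradiction.

Now define $f_m^-=\Phi_m(\max(h^-,0))$ and $f_m^+=\Phi_m(h^+)$ in $V$, and $f_m^\pm=f$ elsewhere. These functions lie in $C_0(\overline\Omega)$, are less than $m$ in $U$, and satisfy $0\le f_m^-\le f\le f_m^+$.

*Step 4: the viscosity inequalities.* Let $\varphi$ touch $f_m^-$ from above at a point $x$ with $f_m^-(x)>0$, or touch $f_m^+$ from below at $x\in\Omega$. If $f(x)>m$, then $f_m^\pm=f$ near $x$ and there is nothing to prove. Otherwise $P[\varphi](x)\ge m^2$. This is trivial if $f(x)=m$, and follows from Lemma 2.3 if $x\in U$. It remains to check the inequality for $\Delta_\infty\varphi$.

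*Case 1: $P[\varphi](x)=m^2$ and $x\in U$.* Lemma 2.3 gives the inequality. This case includes every $x\in V$.

*Case 2: $P[\varphi](x)>m^2$.* Then $x\notin V$, so $f_m^\pm(x)=f(x)$. It suffices to show that $\varphi$ touches $f$ from the same side.

Let $\nu=\nabla\varphi(x)/|\nabla\varphi(x)|$, and choose $(m^2-f(x)^2)^{1/4}<L<L'<|\nabla\varphi(x)|$. In a small ball $B(x,2r)$ we have $\partial_\nu\varphi\ge L'$, and the functions $f$, $f_m^\pm$ are $L$-Lipschitz along segments contained in $V$.

Consider $f_m^-$, and let $y\in V$ be close to $x$. Along the ray $y-\sigma\nu$, $0\le\sigma\le r$, both $\varphi-f_m^-$ and $\varphi-f$ decrease at rate at least $L'-L$ as long as the ray stays in $V$. The first function is nonnegative, and it is small at $y$. Hence the ray first leaves $V$ at a point $y'$ with $\sigma<r$, and
$$(\varphi-f)(y)\ge(\varphi-f)(y')=(\varphi-f_m^-)(y')\ge0 .$$
Outside $V$ we have $f=f_m^-$. So $\varphi\ge f$ near $x$. For $f_m^+$, apply the same argument to $f_m^+-\varphi$ and $f-\varphi$ along $y+\sigma\nu$.

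*Case 3: $f(x)=m$ and $\nabla\varphi(x)=0$.* The inequality for $f_m^-$ is trivial. For $f_m^+$, we have $f_m^+(y)\ge m-O(|y-x|^2)$. By (2.2), $h^+(y)\ge R_m-O(|y-x|^{3/2})$. Choose $r$ small, so that $h^+>R_m-r/4$ on $\partial B(x,r)$.

Suppose there is $p\in U\cap B(x,r/2)$. Then $h^++\frac12|\cdot-p|$ is less than $R_m$ at $p$ and greater than $R_m$ on $\partial B(x,r)$. It therefore has a local minimum at a point of $U$, which is impossible because $h^+$ descends there. So $f_m^+=f$ near $x$, and the inequality for $f$ applies.

*Step 5: proof of (3.1).* Let $x\in\Omega$ and $0<\lambda<1$. If $h^-(x)>0$, the maximum of $h^--\lambda|\cdot-x|$ over $\overline\Omega$ is attained neither in $U$ nor on $\partial\Omega$. Hence $h^-(x)\le R_m-\lambda\operatorname{dist}(x,\{f\ge m\})$. Likewise, the minimum of $h^++\lambda|\cdot-x|$ is attained outside $U$, so $h^+(x)\ge\min(\lambda d(x),R_m)$. Let $\lambda\to1$. ∎

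## 4. Two barrier lemmas and the proof of Theorem 1

Let $g$ be an $m$-profile, $G=\{0<g<m\}$, and $h=H_m(g)$ on $\overline G$. Our barriers have the form $Z=\Psi(s,h(x))$.

Suppose a test function $\zeta$ touches $Z$ at a point $(s,x)$, $x\in G$, near which $\Psi$ is smooth and $\Psi_y>0$. Then $\zeta(s,\cdot)=\Psi(s,\psi)$, where $\psi$ touches $h$ from the same side. At the contact point, with $Q=|\nabla\psi|^4$,
$$\zeta_s=\Psi_s,\qquad\Delta_\infty\zeta=\Psi_y^3\Delta_\infty\psi+\Psi_y^2\Psi_{yy}\,Q. \tag{4.1}$$
By (2.3),
$$Q\ge1,\qquad\pm\Big(\Phi_m'^3\Delta_\infty\psi-\frac{\Phi_m}2(Q-1)\Big)\ge0. \tag{4.2}$$
Here and in the rest of this section, the sign $+$ refers to lower profiles and tests from above. The sign $-$ refers to upper profiles and tests from below.

**Lemma 4.1.** *Let $g$ be a lower $m$-profile, and suppose $v(s_0)\ge g/3$ on $\{g\ge m\}$. Put $t_1=\exp(s_0+36\kappa^4)$. Then*
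$$u(t)\ge(t+63t_1)^{-1/2}g\quad\text{in }\Omega\text{ for }t\ge t_1 .$$

*Proof.* Let $\alpha=1/(6\kappa^2)$, $s_1=s_0+\alpha^{-2}=\log t_1$, and
$$Z=\alpha(R_mh+h^2)-2\alpha^3R_m^2(s_1-s).$$
By (4.2), test functions for $h$ from above satisfy $Q\ge1$ and $\Delta_\infty\psi\ge0$. So (4.1) gives $Z_s\le\Delta_\infty Z$ in $(s_0,s_1)\times G$. On the other hand, $v_s\ge\Delta_\infty v$.

We have $Z\le0$ at $s=s_0$ and where $g=0$. Where $g=m$, we have $Z\le2\alpha R_m^2=m/3\le v$. By comparison and (2.2),
$$v(s_1)\ge\alpha R_mh\ge \frac{g}{6\kappa}\ge \frac g8\quad\text{in }G.$$
The bound $v(s_1)\ge g/8$ is clear outside $G$. Thus $u(t_1)\ge(64t_1)^{-1/2}g$ in $\Omega$, and comparison finishes the proof. ∎

Since $g\le f$ and $v\to f$ uniformly, every lower profile satisfies the hypothesis of Lemma 4.1 for some $s_0$.

The next lemma is a Hopf-type estimate. What matters is that the gain is linear in $\varepsilon$.

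**Lemma 4.2.** *For each $\sigma>0$ there is $\theta\in(0,1)$, depending only on $\sigma$, with the following property. Let $I=[s_1-\sigma,s_1]$ and $0<\varepsilon<1$. Let $w\ge0$ be continuous on $I\times\overline\Omega$, solve (2.1), and vanish on $I\times\partial\Omega$.*

(a) *Let $g$ be a lower $m$-profile. If $w(s_1-\sigma)\ge g-\theta\varepsilon m$ in $\Omega$ and $w\ge(1+\varepsilon)g$ on $I\times\{g\ge m\}$, then $w(s_1)\ge(1+\theta\varepsilon)g$ in $\Omega$.*

(b) *Let $g$ be an upper $m$-profile. If $w(s_1-\sigma)\le g+\theta\varepsilon m$ in $\Omega$ and $w\le(1-\varepsilon)\max(g,m)$ on $I\times\Omega$, then $w(s_1)\le(1-\theta\varepsilon)g$ in $\Omega$.*

*Proof.* After the scaling $w\mapsto w(s+s_1,\sqrt m\,x)/m$, we may assume $s_1=0$ and $m=1$. Put $\Phi=\Phi_1$ and $F=\Phi'^3$. Then $F'=-\frac32\Phi$, so $F$ is concave and decreasing, and $1-y/\kappa\le F\le1$.

Let $B=2\kappa/\sigma$, let $\lambda\ge1/B$ be large, and let $0<\delta\le\frac12$. On $[-\sigma,0]\times[0,\kappa]$ define
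$$J=e^{\lambda(y+Bs)},\qquad\gamma(s)=\frac{e^{s/2}-e^{\lambda Bs}}\lambda\ge0,\qquad Y=F\pm\delta J,$$
$$\Psi(s,y)=\int_0^y\max(Y(s,\xi),0)^{1/3}\,d\xi\ \mp\ \delta\gamma(s).$$
For $a\ge0$ and $b>0$ we have $|a^{1/3}-b^{1/3}|\le|a-b|\,b^{-2/3}$. Also $\int_0^\kappa F^{-2/3}\le3\kappa$. Therefore
$$-\delta\gamma\le\pm(\Psi-\Phi)\le\delta\big(3\kappa J(s,\kappa)-\gamma\big). \tag{4.3}$$

*The differential inequality.* Consider a point with $0<y<\kappa$ and $Y(s,y)>0$. Then $Y(s,\xi)\ge(y-\xi)/(2\kappa)$ for $0\le\xi\le y$. For the sign $+$, this follows from $Y\ge F$. For the sign $-$, it follows from the concavity of $Y$ and $Y(s,0)\ge\frac12$. Hence
$$\pm\Psi_s=\frac{\delta\lambda B}3\int_0^yJ\,Y^{-2/3}d\xi-\delta\gamma'\le C_0\delta B\lambda^{2/3}J-\delta\gamma' .$$
We also have $\gamma'-\gamma/2\ge-BJ$ and $\Psi_y^2\Psi_{yy}=Y_y/3=-\Phi/2\pm\delta\lambda J/3$. Together with (4.3), these give
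$$\pm\Big(\frac{Y_y}3+\frac\Psi2-\Psi_s\Big)\ge\delta J\Big(\frac\lambda3-C_0B\lambda^{2/3}-B\Big)\ge0$$
when $\lambda$ is large in terms of $\sigma$. For a test function $\zeta$, (4.1) and (4.2) give
$$\pm\Big(\Delta_\infty\zeta-\frac{Y_y}3\Big)\ge\pm(Q-1)\Big(\frac{Y\Phi}{2F}+\frac{Y_y}3\Big)=(Q-1)\,\delta J\Big(\frac\Phi{2F}+\frac\lambda3\Big)\ge0 .$$
So in case (a), $Z=\Psi(s,h)$ is a subsolution of (2.1) in $(-\sigma,0)\times G$. In case (b), it is a supersolution wherever $Y(s,h)>0$.

*Choice of constants.* Fix $\lambda$ so large that, in addition,
$$c:=\gamma(-\sigma)-3\kappa J(-\sigma,\kappa)=\frac{e^{-\sigma/2}-e^{-2\lambda\kappa}}{\lambda}-3\kappa e^{-\lambda\kappa}>0.$$
By (4.3), $|\Psi-\Phi|\le C_1\delta$ for some $C_1=C_1(\sigma)\ge1$. Set $\delta=\varepsilon/(2C_1)$ and $\theta=\min(c,\frac14)/(2C_1)$.

*Comparison.* We have $\pm(w-Z)\ge0$ on the parabolic boundary of $(-\sigma,0)\times G$:

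- at $s=-\sigma$, because $\pm(Z-g)\le-c\delta\le-\theta\varepsilon$;
- where $g=0$, because $Z=\mp\delta\gamma$, and in case (b) this set is $\partial\Omega$;
- where $g=1$, because $|Z-1|\le\varepsilon/2$.

In case (a), comparison gives $w\ge Z$. In case (b), $Y$ is decreasing in $y$, so at points with $Y(s,h)\le0$ we have $Z=\Psi(s,\kappa)\ge1-\varepsilon/2>w$. Hence $\min(Z,w)$ is a supersolution in the whole cylinder, and comparison gives $w\le Z$.

At $s=0$ we have $\gamma=0$ and $J\ge1\ge F$. In case (a) this gives $\Psi\ge(1+\delta)^{1/3}\Phi\ge(1+\delta/4)\Phi$. In case (b) it gives $\Psi\le(1-\delta/3)\Phi$. This proves the conclusions in $G$. Outside $G$ they follow directly from the hypotheses. ∎

**Corollary 4.3.** *For each upper $m$-profile $g$ there is $a>0$ such that $u(t)\le(t+a)^{-1/2}g$ for large $t$.*

*Proof.* We have $v\le f\le g$. If $s_1$ is very negative, then also $v\le m/2$ for $s\le s_1$. Lemma 4.2(b) with $\sigma=1$ and $\varepsilon=\frac12$ gives $v(s_1)\le(1-\theta/2)g$. This is the claimed inequality at $t=e^{s_1}$ for some $a>0$, and it persists. ∎

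**Lemma 4.4.** *For every $x\in\Omega$, we have $v(s)\ge\frac9{10}\beta_x$ when $s\ge C+C_0k(x)$.*

*Proof.* Say that $x$ is *filled* at time $s$ if $v(s,x)\ge d(x)^2/(3\kappa^2)$. By Lemma 4.1 with $g=\beta_x$, there is an absolute $S$ such that this implies $v(s+S)\ge\frac9{10}\beta_x$.

If $|y-x|\le d(x)/4$, then (2.2) gives
$$\beta_x(y)\ge\frac34\,\frac{d(x)^2}{\kappa^2}\ge\frac{12}{25}\,\frac{d(y)^2}{\kappa^2}.$$
So $y$ is filled at time $s+S$.

The point $z$ is filled at some finite time. Along a curve from $z$ to $x$, put $x_0=z$ and let $x_{j+1}$ be the next exit point from $B(x_j,d(x_j)/4)$. Each complete step has quasihyperbolic length at least $1/5$. For a nearly minimizing curve, $x$ is therefore reached in at most $5k(x)+6$ steps. ∎

**Proof of Theorem 1.** Choose $0<m<\min_Df$, so that $f_m^\pm=f$ on $D$. Apply Lemma 4.1 to $f_m^-$ and Corollary 4.3 to $f_m^+$.

Now let $\partial\Omega$ be $C^{1,1}$. There is $r>0$ such that each $x$ with $d(x)<r$ satisfies $|x-p|=r-d(x)$ for some $p\in\Omega$ with $d(p)=r$. Lemma 4.4 on $\{d\ge r\}$, together with (2.2) and (2.4), gives $v(s)\ge d/C\ge f/C'$ in $\Omega$ at some finite time. By comparison, $u(t)\ge(t+A)^{-1/2}f$ in $\Omega$ from then on, for some $A$. ∎

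## 5. The uniform rate

We use two elementary facts. First, $|k(x)-k(x')|\le1$ if $|x-x'|\le d(x)/2$. Second, $k\ge\log(R/d)$, and hence $K(r)\ge\log(R/r)$.

Let $|e|=1$. Since $\Delta_\infty|\xi|^{1/2}=-\frac1{16}|\xi|^{-5/2}$, there is an absolute $\eta\in(0,1)$ such that the positive function
$$\Gamma(\xi)=|\xi|^{1/2}-\eta\big(\tfrac14-|\xi-e|^2\big),\qquad \xi\in\overline B(e,\tfrac12),$$
satisfies $\Delta_\infty\Gamma\le-\eta$. Fix an absolute $\mu\in(0,\frac14)$ with $e^\mu(1-\eta/4)<1$.

**Lemma 5.1.** (a) *If $u_0$ has compact support in $\Omega$, then $u(t,x)\le Ce^{-\mu k(x)}$ for all $t$ and $x$.*

(b) *If $0<r<R$ and $f(p)>\eta^{-1/2}r^2$, then $k(p)\le(1+\frac3{2\mu})K(r)$.*

*Proof.* Let $w\not\equiv0$ be continuous with $0\le w\le Ld$, and let $n\ge0$. The function $w\,d^{-1/2}e^{\mu\min(k,n)}$ attains its maximum $\Lambda$ at some $x\in\Omega$. Let $y$ be a boundary point nearest to $x$, and put $\xi=(\cdot-y)/d(x)$ and $e=\xi(x)$. On $\overline B(x,d(x)/2)$,
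$$w\le e^\mu w(x)|\xi|^{1/2}\le2w(x).$$
The function $\varphi=e^\mu w(x)\Gamma(\xi)$ is at least $w$ on the boundary of this ball, and less than $w$ at its centre. So $w-\varphi$ has a positive maximum at an interior point $x'$, where
$$0<w(x')\le2w(x),\qquad\Delta_\infty\varphi(x')\le-\eta\, w(x)^3d(x)^{-4}<0. \tag{5.1}$$

(a) Take $w=\sup_{t\ge0}u(t)$. It is continuous because $u(t)\to0$ uniformly. If $u_0\le Ld$, then $w\le Ld$, because $Ld$ is an infimum of cones and hence a supersolution.

If $x'\notin\operatorname{supp}u_0$, the supremum defining $w(x')$ is attained at a positive time. Testing (1.1) with $\varphi$ then gives $\Delta_\infty\varphi(x')\ge0$, contrary to (5.1). So $k(x)\le1+\max_{\operatorname{supp}u_0}k$, and $\Lambda$ is bounded independently of $n$. Let $n\to\infty$.

(b) Take $w=f$ and $n=(1+\frac3{2\mu})K(r)$. By (5.1) and (1.2), $f(x)\le\eta^{-1/2}d(x)^2$. Distinguishing the cases $d(x)\ge r$ and $d(x)<r$, we get
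$$\Lambda\le\eta^{-1/2}\max\big(R^{3/2}e^{\mu K(r)},\,r^{3/2}e^{\mu n}\big)=\eta^{-1/2}r^{3/2}e^{\mu n}.$$
If $k(p)>n$, then $d(p)<r$, and so $f(p)\le\Lambda r^{1/2}e^{-\mu n}\le\eta^{-1/2}r^2$. ∎

**Proof of Theorem 2.** *Lower bound.* Let $r=2\sqrt\varepsilon$, and choose $x$ with $d(x)\ge r$ and $k(x)=K(r)$. By (2.4), $f(x)\ge2\varepsilon$. Suppose $t\ge1$ and $E(t)\le\varepsilon$. Theorem 1 and Lemma 5.1(a) give
$$\frac1{Ct}\le E(t)\le\varepsilon\le t^{1/2}u(t,x)\le Ct^{1/2}e^{-\mu K(r)}.$$
Hence $\log t\ge\frac23\mu K(r)-C$.

*Upper bound.* Define $r$ by $\eta^{-1/2}r^2=\varepsilon/8$. On $\{f>\varepsilon/8\}$ we have $k\le C_0K(r)$ by Lemma 5.1(b), and $d\ge\varepsilon/C$ by (2.4). By Lemma 4.4, $t_0^{1/2}u(t_0)\ge\varepsilon^2/C$ on this set, where $\log t_0=C+C_0K(r)$.

With $t_1=C\varepsilon^{-4}t_0\ge t_0$, it follows that $u(t_0)\ge t_1^{-1/2}(f-\varepsilon/8)$ in $\Omega$. By comparison,
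$$u(t)\ge(t-t_0+t_1)^{-1/2}f-t_1^{-1/2}\varepsilon/8\qquad(t\ge t_0).$$
So $t_1^{1/2}u(t_1)\ge f/\sqrt2-\varepsilon/8\ge f/3$ on $\{f\ge\varepsilon/2\}$. Lemma 4.1 with $g=f^-_{\varepsilon/2}$ now yields
$$E(t)\le\max(\varepsilon/2,\,Ct_1/t)\qquad(t\ge C_0t_1).$$
Thus $T(\varepsilon)\le C\varepsilon^{-5}t_0$. The upper bound follows, because $\log(1/\varepsilon)\le2K(r)+C$. ∎

**Proof of Corollary 3.**

*Part 1.* A power rate is equivalent to $\log T(\varepsilon)=O(\log(1/\varepsilon))$. By Theorem 2, this is equivalent to $K(r)=O(\log(1/r))$, which is the stated condition.

*Part 2.* Place the vertex at $0$. Then $d(x)\le\vartheta|x|$, so $k(x)\ge\vartheta^{-1}\log(|z|/|x|)$. On the bisector near $0$ we have $d(x)\asymp|x|$. Hence $K(r)\ge\vartheta^{-1}\log(1/r)-C$. Apply Theorem 2 with $\varepsilon=E(t)$.

*Part 3.* For $x_1\le\frac12$ we have $d\asymp x_1^p-|x'|$. Since $d\le x_1^p$ everywhere, points on the axis with $x_1\asymp r^{1/p}$ give $K(r)\ge r^{-(p-1)/p}/C$ for small $r$.

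Conversely, a point with $d\ge r$ has $x_1\ge r^{1/p}$. If $x_1\le\frac12$, move radially to the axis at cost $O(\log(1/r))$, and then along the axis at cost $O(r^{-(p-1)/p})$. The part $x_1>\frac12$ is a Lipschitz domain and costs $O(\log(1/r))$. So $K(r)\asymp r^{-(p-1)/p}$. Theorem 2 gives $\log T(\varepsilon)\asymp\varepsilon^{-(p-1)/(2p)}$, which is the claim.

*Part 4.* Take $0\le\rho_0\in C^2(\mathbb R)$, positive exactly on $\bigcup_{n\ge0}(2^{-n-1},2^{-n})$. For $n\ge1$, take smooth functions $0\le\chi_n\le1$ with disjoint supports in $(0,1)$ and $\chi_n(2^{-n})=1$. For $\delta_n>0$ with $\sum\delta_n\|\chi_n\|_{C^2}<\infty$, let
$$\rho=\rho_0+\sum\delta_n\chi_n,\qquad\Omega=\{\Theta<0\},\qquad\Theta(x)=|x'|-\rho(x_1).$$
This is a bounded domain. At each $x\in\partial\Omega$ we have $\Theta(y)\ge q\cdot(y-x)-C|y-x|^2$ for all $y$, with some $|q|\ge1$. This gives the uniform exterior sphere condition.

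The part $2^{-n-1}<x_1<2^{-n}$ of $\Omega$ contains a ball $B(p_n,r_n)$ that does not depend on the $\delta_j$. Put $\varepsilon_n=r_n^2/4$, and choose $t_n\to\infty$ with $\omega(t_n)\le\varepsilon_n/n$.

Since $d\le\rho(x_1)$, the quasihyperbolic distance from $p_0$ to $p_n$ is at least the integral of $1/(\rho_0+\delta_n)$ over a fixed neighbourhood of $2^{-n}$. This integral diverges as $\delta_n\to0$. Choose $\delta_n$ so that it exceeds $n\log t_n$. Then $K(r_n)\ge n\log t_n-C$. For large $n$, Theorem 2 gives $T(\varepsilon_n)>t_n$, so $E(t_n)>\varepsilon_n\ge n\,\omega(t_n)$. ∎

## 6. The second term

For a lower profile and an upper profile $g$, respectively, define
$$\tau^-(g)=\inf\{b>0:\ u(t)\ge(t+b)^{-1/2}g\text{ in }\Omega\text{ for large }t\},$$
$$\tau^+(g)=\sup\{b>0:\ u(t)\le(t+b)^{-1/2}g\text{ in }\Omega\text{ for large }t\}.$$
By Lemma 4.1 and Corollary 4.3, $\tau^-(g)<\infty$ and $\tau^+(g)>0$.

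**Lemma 6.1.** *Let $a>0$ and $t_n\to\infty$.*

(a) *If $g$ is a lower $m$-profile and $u(t_n)\ge(t_n+a)^{-1/2}g$ on $\{g\ge m\}$, then $\tau^-(g)\le a$.*

(b) *If $g$ is an upper $m$-profile and $u(t_n)\le(t_n+a)^{-1/2}\max(g,m)$ in $\Omega$, then $\tau^+(g)\ge a$.*

*Proof.* (a) Suppose $a<a'<\tau^-(g)<b$, and put $t_n'=t_na'/a$. Since $t^{1/2}u$ is nondecreasing,
$$u(t)\ge(t+a')^{-1/2}g\quad\text{on }\{g\ge m\}\text{ for }t_n\le t\le t_n'.$$
For large $n$, Lemma 4.2(a) therefore applies to $v_b$, with
$$s_1=\log(t'_n+b),\qquad\sigma=\tfrac12|\log(a'/a)|,\qquad1+\varepsilon_n=\Big(\frac{t_n'+b}{t_n'+a'}\Big)^{1/2}.$$
It gives
$$u(t_n')\ge(1+\theta\varepsilon_n)(t_n'+b)^{-1/2}g=\big(t_n'+b-\theta(b-a')+o(1)\big)^{-1/2}g .$$
This inequality persists, so $\tau^-(g)\le b-\theta(b-a')$. The constant $\theta$ does not depend on $b$. Letting $b\downarrow\tau^-(g)$ gives a contradiction.

(b) Suppose $0<b<\tau^+(g)<a'<a$. Monotonicity now gives $u(t)\le(t+a')^{-1/2}\max(g,m)$ for $t_na'/a\le t\le t_n$. Apply Lemma 4.2(b) to $v_b$, with $s_1=\log(t_n+b)$, $\sigma=\frac12|\log(a'/a)|$ and $1-\varepsilon_n=((t_n+b)/(t_n+a'))^{1/2}$. As before, $\tau^+(g)\ge b+\theta(a'-b)$. Letting $b\uparrow\tau^+(g)$ gives a contradiction. ∎

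**Proof of Theorem 4(a).** Write $\|u(t)\|_\infty=M(t+a(t))^{-1/2}$, and put $\tau_*=\tau^+(\Phi_M(d))>0$. By definition, $\liminf a(t)\ge\tau_*$. Theorem 1 at the point $z$ shows that $a(t)$ is bounded above for large $t$, so $\tau_*<\infty$. Lemma 6.1(b) with $m=M$ gives $\limsup a(t)\le\tau_*$. ∎

For part (b) we need a concavity property. We use the envelope method of [ALL], which was applied to $-\Delta_\infty f=1$ in [CF].

**Lemma 6.2.** *If $\Omega$ is convex, then $\sqrt f$ is concave.*

*Proof.* The function $w=\sqrt f$ solves $-w\Delta_\infty w=|\nabla w|^4+\frac1{16}$. Let $W$ be its concave envelope on $\overline\Omega$. Since $\sqrt{\Phi_M(d)}$ is a concave majorant of $w$, we have $W\in C_0(\overline\Omega)$.

Let $\varphi$ touch $W$ from above at $x\in\Omega$, and put $p=\nabla\varphi(x)$. Write $x=\sum\lambda_ix_i$ as a finite convex combination with $\lambda_i>0$ and $W(x)=\sum\lambda_iw(x_i)$. Let $I=\{i:x_i\in\Omega\}$, and freeze $y_i=x_i$ for $i\notin I$. Then
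$$(y_i)_{i\in I}\mapsto\sum_{i\in I}\lambda_iw(y_i)-\varphi\Big(\sum_i\lambda_iy_i\Big)$$
has a local maximum at $(x_i)_{i\in I}$. Let $\mathcal A$ be the Hessian of $\varphi(\sum\lambda_iy_i)$ at that point.

For each $\varepsilon>0$, the theorem on sums [CIL, Theorem 3.2] gives matrices $X_i$ with $(p,X_i)\in\overline J^{2,+}w(x_i)$ and $\operatorname{diag}(\lambda_iX_i)\le\mathcal A+\varepsilon\mathcal A^2$. Evaluate this inequality on the vector $(w(x_i)p)_{i\in I}$, and use the equation for $w$:
$$-W(x)\big(|p|^4+\tfrac1{16}\big)\le\sum_{i\in I}\lambda_iw(x_i)^2\langle X_ip,p\rangle\le W(x)^2\Delta_\infty\varphi(x)+O(\varepsilon).$$
Letting $\varepsilon\to0$ shows that $W^2$ is a subsolution of (1.2). By Lemma 2.1, $W^2\le f$, so $W=w$. ∎

**Proof of Theorem 4(b).** The supporting hyperplanes of $\Omega$ at the points of $\partial\Omega\cap\partial B(z,R)$ are tangent to $B(z,R)$. The hypothesis therefore gives $c>0$ such that
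$$d(x)\le R-c|x-z|\quad\text{in }\Omega. \tag{6.1}$$

*Step 1: $\tau^-(\beta_z)\le\tau_*$.* Let $m=\|v(s)\|_\infty=M-O(e^{-s})$ be attained at $x_s$. Lemma 2.2 gives $d(x_s)\ge R_m=R-O(e^{-s})$, so $|x_s-z|=O(e^{-s})$ by (6.1). By Lemma 2.2 again and (2.2),
$$v(s,z)\ge\Phi_m(R_m-|x_s-z|)=m-O(e^{-4s/3}).$$
Hence $u(t,z)=M(t+\tau_*+o(1))^{-1/2}$. Since $\{\beta_z\ge M\}=\{z\}$, Lemma 6.1(a) gives the claim.

*Step 2: levels near $M$.* Fix $\varrho\in(0,\tau_*)$. We claim that, for $m$ close to $M$,
$$\tau^-(f_m^-)\le\tau_*+\varrho,\qquad\tau^+(f_m^+)\ge\tau_*-\varrho. \tag{6.2}$$
By Step 1 and the definition of $\tau_*$, there are a unit interval $I$ of large $s$ and a small $\varepsilon>0$ such that
$$v_{\tau_*+\varrho}\ge(1+2\varepsilon)\beta_z,\qquad v_{\tau_*-\varrho}\le(1-2\varepsilon)\Phi_M(d)\qquad\text{on }I\times\Omega .$$
As $m\uparrow M$, the set $\{f\ge m\}$ shrinks to $\{z\}$, by (2.4) and (6.1). So (3.1) gives $f_m^-\le\beta_z+o(1)$ and $f_m^+\ge\Phi_M(d)-o(1)$ uniformly.

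The constant $\theta$ in Lemma 4.2 does not depend on $m$. For $m$ close to $M$, that lemma therefore applies on $I$ to the pairs $(v_{\tau_*+\varrho},f_m^-)$ and $(v_{\tau_*-\varrho},f_m^+)$. Its conclusions give (6.2).

*Step 3: the patches agree with $f$ slightly below level $m$.* Let $m_0\in(0,M)$ and $m=m_0+\delta$. We claim that, for small $\delta>0$,
$$f_m^\pm=f\quad\text{on }\{f\ge m_0-\delta\}. \tag{6.3}$$
At a point of $V_m$ with $f\ge m_0-\delta$, the slope of $f$ is at most $(m^2-f^2)^{1/4}\le(4m_0\delta)^{1/4}$. By Lemma 6.2, its slope in the direction of $z$ is at least $2\sqrt f(\sqrt M-\sqrt f)/\operatorname{diam}\Omega$. Since $|f-m_0|\le\delta$ at such a point, these bounds are incompatible for small $\delta$. This proves (6.3).

*Step 4: all levels.* Define $\tau(t,x)$ by $u=(t+\tau)^{-1/2}f$. On compact subsets of $\Omega$ this makes sense for large $t$. Call $\ell\in(0,M)$ *good* if
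$$\limsup_{t\to\infty}\ \max_{\{f\ge\ell\}}|\tau(t,\cdot)-\tau_*|\le\varrho .$$
Levels close to $M$ are good by Step 2, and any level above a good level is good. Suppose that the infimum $m_0$ of the good levels is positive. Take $\delta<m_0$ and $m=m_0+\delta<M$ as in Step 3.

The level $m_0+\delta/2$ is good. So Lemma 6.1(a) gives $\tau^-(f_m^-)\le\tau_*+\varrho$.

Next let $0<a<\tau_*-\varrho$, and let $t$ be large. On $\{f\ge m_0+\delta/2\}$ we have $u\le(t+a)^{-1/2}f$. Elsewhere, $u\le t^{-1/2}(m-\delta/2)\le(t+a)^{-1/2}m$. So Lemma 6.1(b) gives $\tau^+(f_m^+)\ge\tau_*-\varrho$.

By (6.3), the level $m_0-\delta$ is then good, a contradiction. Hence every level is good. Since $\varrho$ is arbitrary, $\tau(t,\cdot)\to\tau_*$ locally uniformly. Expanding $(t+\tau)^{-1/2}$ completes the proof. ∎
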